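\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\sM}{\mathsf M}
\newcommand{\oin}{\omega_{\rm in}}
\newcommand{\eps}{\epsilon}

\title[Blow-up for the viscous Proudman--Johnson equation]{Finite-time blow-up and its asymptotics for the viscous Proudman--Johnson equation with prescribed wall stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Proudman--Johnson equation governs the stagnation-point solutions of the two-dimensional Navier--Stokes equations in a channel. With positive viscosity and homogeneous boundary conditions, all its solutions are global. In 1997 Grundy and McLaughlin predicted, from computations and formal asymptotics, that a shear stress at the walls can cause blow-up at an inverse square rate.

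We prove this prediction and determine when it applies: blow-up solutions exist if and only if at least one wall drags the fluid towards the symmetry axis. If exactly one wall does so, all blow-up solutions have the same rate, profile and amplitude. A large stress produces the singularity in a fluid initially at rest.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The viscous Proudman--Johnson equation}

Finite-energy solutions of the two-dimensional Navier--Stokes equations remain smooth for all time. This theorem does not cover flows whose velocity grows linearly at infinity, a class containing many of the classical exact solutions. In the channel $\{(x,z)\in\mathbb R\times(0,1)\}$, the velocity field $(-x\,w_z(t,z),\,w(t,z))$ solves the Navier--Stokes equations with viscosity $\nu>0$ if and only if
\begin{equation}\label{PJ}
w_{tzz}+w\,w_{zzz}-w_z\,w_{zz}=\nu\,w_{zzzz}.
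\end{equation}
This is the Proudman--Johnson equation \cite{PJ}. It is also satisfied by the vertical velocity on the symmetry axis of any horizontally odd solution of the two-dimensional primitive equations with only vertical viscosity.

We consider impermeable walls with a prescribed shear stress:
\begin{equation}\label{BC}
w(t,0)=w(t,1)=0,\qquad w_{zz}(t,0)=-S_0,\qquad w_{zz}(t,1)=S_1,
\end{equation}
where $S_0,S_1\in\mathbb R$. The wall $z=i$ then exerts the tangential traction $-\nu S_ix$ on the fluid. We call it \emph{convergent} if $S_i>0$, that is, if the traction points towards the axis $x=0$. The symmetry
\begin{equation}\label{sym}
w(t,z)\longmapsto -w(t,1-z)
\end{equation}
exchanges $S_0$ and $S_1$.

The vorticity of the flow is $x\,\omega(t,z)$, where $\omega=-w_{zz}$. Each initial value $\oin\in L^2(0,1)$ of $\omega$ generates a unique maximal solution on an interval $[0,T)$, smooth for $t>0$. The solution \emph{blows up} if $T<\infty$. We call $\oin$ \emph{compatible} if $\oin\in C^1([0,1])$, $\oin(0)=S_0$ and $\oin(1)=-S_1$.

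\subsection{Global existence and singularity formation}

The inviscid equation is well understood. Childress, Ierley, Spiegel and Young \cite{CISY} showed that its solutions can blow up, and Sarria and Saxton \cite{SS} obtained criteria from a Lagrangian representation formula. Collot, Ibrahim and Lin \cite{CIL} constructed a stable blow-up concentrated at a wall, whose expansion was refined by Collot, Ibrahim and Qian \cite{CIQ}. Collot, Prange and Tan \cite{CPT} proved the asymptotic stability of a family of sinusoidal steady states.

Viscosity changes the picture. Chen and Okamoto \cite{CO} proved that for $\nu>0$ every solution of \eqref{PJ} is global and decays to zero under periodic, no-slip or stress-free boundary conditions. The last case is $S_0=S_1=0$. Viscous blow-up has been proved for modified equations: Guo and Jiu \cite{GJ} obtain it on the torus when $w_zw_{zz}$ is multiplied by a constant slightly larger than $1$.

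For \eqref{PJ} itself, Grundy and McLaughlin \cite{GM97} reported that inhomogeneous conditions on $w_{zz}$ can lead to a singularity. Their computations and formal asymptotics describe a blow-up across the whole channel at an inverse square rate; see also \cite{GM99}. To our knowledge this prediction has not been proved, and no solution of \eqref{PJ}--\eqref{BC} with $\nu>0$ was known to blow up.

\subsection{A sharp criterion for blow-up}

Our first theorem, together with the symmetry \eqref{sym}, decides the question for all values of the parameters.

\begin{theorem}\label{thm:criterion}
Let $\nu>0$.
\begin{enumerate}
\item[(i)] If $S_0\le0$ and $S_1\le0$, every solution of \eqref{PJ}--\eqref{BC} is global.
\item[(ii)] If $S_0>0$ and $S_1\in\mathbb R$, there is a nonempty $C^1$-open set of compatible data whose solutions blow up at a finite time $T$ and satisfy
\begin{equation}\label{asym}
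\lim_{t\uparrow T}\,(T-t)^2\,w(t,z)=\frac{2\pi^4\nu}{S_0^2}\,\sin\pi z\qquad\text{in }C^2([0,1]).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The stress in (ii) may be arbitrarily small, so the global existence theorem of \cite{CO} is unstable under perturbation of the stress-free condition. The exponent in \eqref{asym} is the one predicted by Grundy and McLaughlin. It is faster than the self-similar rate $(T-t)^{-1}$. The corresponding Navier--Stokes flows have infinite energy.
\end{remark}

\subsection{Universality of the rate and of the profile}

With a single convergent wall, there is no other way to blow up.

\begin{theorem}\label{thm:universal}
Let $\nu>0$ and $S_1\le0<S_0$. Every solution of \eqref{PJ}--\eqref{BC} that blows up satisfies \eqref{asym}.
\end{theorem}

\begin{remark}
No sign, size or shape is assumed of the initial datum. The condition $S_1\le 0$ cannot be removed. Indeed, reflect a blow-up solution with $S_1=0$ oddly across $z=1$ and rescale. This gives a solution with two convergent walls and profile $\sin2\pi z$. We do not classify the singularities in the case of two convergent walls.
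\end{remark}

\subsection{Blow-up from a state of rest}

The data in Theorem \ref{thm:criterion}(ii) are large. If the stress is large, the forcing alone creates the singularity.

\begin{theorem}\label{thm:rest}
Let $\nu>0$, $S_1=0$ and $S_0\ge10^3\nu$. The solution with $\oin=0$ blows up in finite time and satisfies \eqref{asym}.
\end{theorem}

The constant $10^3$ has not been optimized.

\subsection{Strategy of the proof and methods}

We first describe the mechanism informally, with $\nu=1$. The function $M\pi^{-3}\sin\pi z$ is a steady state of the inviscid equation, and $M$ is the slope of its vorticity $\omega$ at $z=0$. For large $M$, a convergent stress creates a viscous layer of width $M^{-1/2}$ at this wall, inside which the slope increases at a rate of order $M^{3/2}$. The flow leaves the wall and carries the new slope across the channel in a much shorter time than $M$ needs to double. The solution therefore drifts along the family of steady states according to
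\[
\dot M\approx\sqrt{2/\pi}\;\pi^{-3}S_0\,M^{3/2},
\]
which gives \eqref{asym}.

The proof does not linearize around the profile. It follows the running maximum of $\omega_z$, which obeys a maximum principle, as in \cite{CO}. Large records of this maximum can only be set at the convergent wall. At a record time, a rescaling argument and the Hopf lemma show that $\omega$ is almost linear on a small interval next to the wall. A cubic barrier spreads this information to a fixed part of the channel, and a Liouville theorem for the inviscid equation then identifies the profile. Barriers with a boundary layer corrector give the exact growth rate. This produces a new record, and the argument starts again.

Two ideas come from the inviscid theory. The first is that transport away from a repelling stagnation point damps functions vanishing there to high order, and that a comparison principle captures this effect; see \cite{CIL,CPT,CIQ}. It accounts for the cubic terms in our barriers. The second is the Riccati equation satisfied by $w_z$ along characteristics \cite{CISY,SS}, on which our Liouville theorem rests. The fact that the slope of the vorticity at the repelling point selects the inviscid steady state was observed in \cite{CPT}.

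To treat data of arbitrary sign, we use Sturm's zero number to show that only the part of the flow attached to a convergent wall can become unbounded. For the fluid at rest, we show that $\omega$ stays log-concave, which yields a lower barrier requiring no upper bound on the solution.

\medskip
\noindent\textbf{Organization of the paper.} Sections \ref{sec:notation} and \ref{sec:prelim} contain the notation, the equations and a gradient estimate at the wall. Section \ref{sec:nonconv} proves Theorem \ref{thm:criterion}(i). Section \ref{sec:blowup} proves Theorems \ref{thm:criterion}(ii) and \ref{thm:universal}, and Section \ref{sec:rest} proves Theorem \ref{thm:rest}.

\section{Notation}\label{sec:notation}

The substitution $w(t,z)=\nu\widetilde w(\nu t,z)$ replaces $(\nu,S_0,S_1)$ by $(1,S_0/\nu,S_1/\nu)$. From now on $\nu=1$. We write
\[
a=w_z,\qquad \omega=-w_{zz},\qquad g=\omega_z,\qquad \bar a=\frac wz,\qquad b=\bar a-a=\frac1z\int_0^zy\,\omega\,dy,
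\]
and $a_i(t)=a(t,i)$ for $i=0,1$. Note that $\int_0^1a\,dz=0$ and
\begin{equation}\label{green}
w(t,z)=\int_0^1\big(\min(y,z)-yz\big)\,\omega(t,y)\,dy.
\end{equation}
Given a solution $w$, we define the linear operator
\begin{equation}\label{L}
\cL B=B_t+wB_z-aB-B_{zz}=B_t-B_{zz}+\bar a\,(zB_z-B)+bB.
\end{equation}
We set $x_+=\max(x,0)$ and $k=\sqrt{2/\pi}$. The constant $C$ may change from line to line.

\section{The equations and preliminary estimates}\label{sec:prelim}

\subsection{The equations for the derivatives}

From \eqref{PJ} and \eqref{BC} we obtain
\begin{align}
&a_t+wa_z-a_{zz}=a^2-c(t),&&c(t)=2\int_0^1a^2\,dz+S_0+S_1,\label{eq:a}\\
&\cL\omega=0,&&\omega(t,0)=S_0,\quad\omega(t,1)=-S_1,\label{eq:om}\\
&g_t+wg_z-g_{zz}=-\omega^2,&&g_z(t,0)=-S_0a_0,\quad g_z(t,1)=S_1a_1.\label{eq:g}
\end{align}
The boundary conditions in \eqref{eq:g} follow by evaluating \eqref{eq:om} at the walls.

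\subsection{Local theory and standard tools}

Equation \eqref{eq:om} reads $\omega_t-\omega_{zz}=2a\omega-(w\omega)_z$, and the right side is a bounded quadratic map from $L^2$ to $H^{-1}$. The standard semilinear theory \cite[Chapter 3]{Henry} gives a unique maximal solution $\omega\in C([0,T);L^2)$. It depends continuously on $\oin$, is smooth on $(0,T)\times[0,1]$, and is unbounded in $L^2$ if $T<\infty$. For compatible data, $\omega\in C([0,T);C^1)$. Since $g\le M$ implies
\[
-S_1-M(1-z)\le\omega\le S_0+Mz,
\]
the solution can be continued as long as $g$ is bounded from above.

We use the weak and strong maximum principles, the Hopf lemma and local $W^{2,1}_p$ estimates; see \cite[Chapters II and VII]{Lieb}. In particular, if $\omega\ge B$ up to time $t$, with equality at an interior point $(t,z)$, then $\cL B(t,z)\ge0$.

We also use Sturm's theorem in the form proved by Angenent \cite{Ang}. Consider a nonzero solution of a linear uniformly parabolic equation with smooth coefficients on $[0,1]$, each of whose boundary values is either identically zero or never zero. At positive times the number of its zeros in $[0,1]$ is finite and nonincreasing, and it drops whenever there is a multiple zero.

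\subsection{A gradient estimate at the wall}

\begin{lemma}\label{lem:wall}
Let $\sigma\ge1+|S_1|$, $A>0$ and $0<\rho\le1$ satisfy $\sigma A\rho^2\le1$, and let $0<\bar t<T$. Suppose that $\omega\ge-\sigma$ and $|a|\le A$ on $[(\bar t-\rho^2)_+,\bar t\,]\times[1-\rho,1]$. If $\bar t\le\rho^2$, suppose also that $\oin$ is compatible and $\oin\ge-S_1-(1-z)/\rho$. Then $g(\bar t,1)\le4\sigma/\rho$.
\end{lemma}

\begin{proof}
Put $r=1-z$ and $D=\sigma-S_1\in[1,2\sigma]$. Let $h(t)=(t-\bar t+\rho^2)^{1/2}$ if $\bar t>\rho^2$, and $h\equiv\rho$ otherwise. On the region $(\bar t-\rho^2)_+\le t\le\bar t$, $0\le r\le h(t)$, consider
\[
B=-\sigma+D(1-r/h)^2.
\]
Since $|w|\le Ar$ and $|B|\le\sigma$,
\[
\cL B\le\frac{D}{4h^2}+\frac{DA}2+A\sigma-\frac{2D}{h^2}<0.
\]
We have $B\le\omega$ on the parabolic boundary, hence in the whole region. Equality holds at $z=1$, so $g(\bar t,1)\le B_z(\bar t,1)=2D/\rho$.
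\end{proof}

\section{Walls that are not convergent}\label{sec:nonconv}

The main result of this section is a one-sided bound valid for all initial data.

\begin{proposition}\label{prop:lower}
If $S_1\le0$ and $T<\infty$, then $\omega$ is bounded from below on $[T/2,T)\times[0,1]$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Decomposition of the channel.}
By Sturm's theorem there is $t_1\in(0,T)$ such that for $t\in[t_1,T)$ all zeros of $\omega(t)$ in $[0,1]$ are simple. They lie on finitely many disjoint smooth curves. We call a zero a \emph{crest} if $g>0$ there, and we cut $[0,1]$ at the interior zeros where $g<0$.

Since $\omega(t,1)\ge0$, each resulting closed interval contains exactly one crest, with one exception. If $S_0>0$, the first interval contains no crest, and $\omega\ge0$ on it. In an interval $J(t)$ with crest $q(t)$, we have $\omega\le0$ to the left of $q$ and $\omega\ge0$ to the right. Hence $\alpha(t):=a(t,q(t))=\max_{J(t)}a$, and by \eqref{eq:a},
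\[
\dot\alpha=\alpha^2-c-g(t,q)\le\alpha^2+|S_0+S_1|.
\]
This inequality shows that, as $t\uparrow T$, either $\alpha$ stays bounded from above or $\alpha\to+\infty$.

In the first case $a$ is bounded from above on $J(t)$. As $\omega$ is bounded at the endpoints of $J(t)$, the maximum principle for \eqref{eq:om} gives $|\omega|\le C_0$ on $J(t)$. In the second case we call $J$ \emph{active}. It suffices to show that no interval is active.

\smallskip
\textbf{Step 2: Bounds on the active intervals.}
Suppose that some interval is active. Increasing $t_1$, we may assume that $\alpha\ge1$ on $[t_1,T)$ for every active interval. Let $N(t)$ be the maximum of $C_0$ and of the values taken by $g$ on the active intervals during $[t_1,t]$. On an active interval, the signs of $\omega$ and the bound $g\le N$ give
\begin{equation}\label{crest}
|\omega(t,z)|\le N(t)\,|z-q(t)|.
\end{equation}
Therefore $\omega\ge-N$ on $[0,1]$, and $\omega\le N$ to the right of any crest. Integrating $a_z=-\omega$ from an active crest gives $a\ge\alpha-N$ on $[0,1]$. Since $a$ has mean zero, $\alpha\le N$. We conclude that $N(t)\to\infty$ and that $|a|\le N$ on every active interval.

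\smallskip
\textbf{Step 3: A record cannot be set.}
Let $M$ be large and let $\bar t$ be the first time at which $N=M$. Note that $\bar t\to T$ as $M\to\infty$. By \eqref{eq:g}, $g$ is a subsolution, and it is negative at the cuts. So the value $M$ is attained at time $\bar t$ at a wall belonging to an active interval $J$. This wall is not convergent. The rest of the argument takes place inside $J$ and is invariant under \eqref{sym}, so we assume that the wall is $z=1$.

The Hopf lemma gives $S_1a_1(\bar t)=g_z(\bar t,1)>0$. Hence $S_1<0$ and $a_1(\bar t)<0$. The quantity $I=\alpha-a_1=\int_q^1\omega\,dz$ thus satisfies $I(\bar t)\ge1$. For $t\le\bar t$, \eqref{eq:a} gives
\[
\dot I=(\alpha+a_1)I-g(t,q)+g(t,1)\le2M\big(I+\tfrac12\big).
\]
As $\frac32e^{-2/5}>1$, it follows that $I\ge\frac12$ on $[\bar t-\frac1{5M},\bar t\,]$. By \eqref{crest}, $1-q\ge M^{-1/2}$ on this time interval. Thus $\omega\ge0$ and $|a|\le M$ on $[\bar t-\frac1{5M},\bar t\,]\times[1-M^{-1/2},1]$.

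Lemma \ref{lem:wall}, with $\sigma=1+|S_1|$, $A=M$ and $\rho^2=(5\sigma M)^{-1}$, now yields $M=g(\bar t,1)\le CM^{1/2}$. This is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(i)]
Suppose that $T<\infty$. The symmetry \eqref{sym} maps $\omega(t,z)$ to $-\omega(t,1-z)$. Applying Proposition \ref{prop:lower} to the solution and to its image shows that $\omega$ is bounded near $T$, a contradiction.
\end{proof}

\section{Blow-up at a convergent wall}\label{sec:blowup}

\subsection{Setting}

In this section $S:=S_0>0$, and we fix $\sigma\ge1+|S_0|+|S_1|$. Unless indicated otherwise, constants and thresholds depend only on $S_0$, $S_1$ and $\sigma$, and not on the solution. A solution is \emph{admissible up to} $t'\in(0,\infty]$ if $\oin$ is compatible and
\[
\oin\ge-S_1-\sigma(1-z),\qquad\omega(t,\cdot)\ge-\sigma\quad\text{for all }t\le t'\text{ with }t<T.
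\]
We introduce the running maximum
\[
\sM(t)=\max_{[0,t]\times[0,1]}g.
\]
If $t\le t'$ and $M\ge\max(\sM(t),2\sigma)$, then at time $t$
\begin{equation}\label{basic}
\begin{gathered}
-\sigma\le\omega\le S+Mz,\qquad|a|,|\bar a|\le M,\qquad a_0\ge-\frac\sigma2,\\
-\frac{\sigma z}2\le b\le\frac{Sz}2+\frac{Mz^2}3.
\end{gathered}
\end{equation}
Here we used $|a|\le\int_0^1|\omega|$ and $a_0=\int_0^1(1-y)\omega\,dy$. Lemma \ref{lem:wall} with $\rho=(\sigma M)^{-1/2}$ gives $g(t,1)\le CM^{1/2}$. By the maximum principle for \eqref{eq:g}, large records are therefore set at $z=0$:
\begin{equation}\label{record}
\text{if $\sM(t)$ is large and $\sM(t)>\sM(t_1)$, then $\sM(t)=g(s,0)$ for some $s\in(t_1,t]$.}
\end{equation}

For $\eta\in(0,1)$, we call a time $t_*$ \emph{$\eta$-flat} if $M:=\sM(t_*)\ge1/\eta$ and
\begin{equation}\label{flat}
\omega(t_*,z)\ge S+(1-\eta)Mz-\eta M^{3/2}z^3\qquad\text{on }[0,1].
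\end{equation}
The main result of the section is that one flat time forces blow-up.

\begin{proposition}\label{prop:main}
There are $\eta_0,C_*>0$ with the following property. Suppose that $t_*$ is $\eta_0$-flat and that the solution is admissible up to $t':=t_*+C_*\sM(t_*)^{-1/2}$. Then $T\le t'$ and \eqref{asym} holds.
\end{proposition}

\subsection{The boundary layer corrector and an upper bound}

Let $R(y)=e^{y^2/2}\int_y^\infty e^{-s^2/2}ds$. Then $R'=yR-1$, $R(0)=1/k$ and $0<R\le C/(1+y)$ for $y\ge0$. Define $\Theta$ by
\[
\Theta''=-kR,\qquad\Theta(0)=1,\qquad\Theta'(0)=0.
\]
We have $\Theta-y\Theta'=k(R+y)$, since both sides have the same derivative and the same value at $0$. For $A\ge2$ put $\theta_A(z)=\Theta(y)$ with $y=\sqrt A\,z$. On $[0,1]$,
\begin{equation}\label{theta}
1-Cz\sqrt A\log A\le\theta_A\le1.
\end{equation}
For $B=m(t)z-K(t)z^3+S\theta_A$, formula \eqref{L} gives
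\begin{equation}\label{LB}
\cL B=\big(\dot m+6K-kSA^{3/2}\big)z-\big(\dot K+2K\bar a\big)z^3+kS(A-\bar a)(R+y)+bB.
\end{equation}
Moreover $B(t,0)=S$ and $B_z(t,0)=m(t)$.

\begin{lemma}\label{lem:upper}
Let $M=\sM(t_1)$ be large, $2\le A\le2M$, and $t_1\le t_2<T$ with $t_2-t_1\le M^{-1/2}$. If the solution is admissible up to $t_2$ and $\bar a\le A$ on $[t_1,t_2]\times[0,1]$, then
\[
\sM(t_2)\le M+kSA^{3/2}(t_2-t_1)+CM^{1/2}\log M.
\]
\end{lemma}

\begin{proof}
Take $K=0$ and
\[
m(t)=M+C_1M^{1/2}\log M+(kSA^{3/2}+C_2M)(t-t_1).
\]
For $C_1$ large, \eqref{theta} gives $B\ge S+Mz$. Hence $B\ge\omega$ at $t=t_1$ and at both walls. For large $M$ we have $0\le B\le CM$ with $C$ independent of $C_2$. By \eqref{basic} and \eqref{LB}, $\cL B\ge(C_2-C)Mz\ge0$ if $C_2$ is large. Thus $\omega\le B$, with equality at $z=0$, and so $g(t,0)\le m(t)$. We conclude by \eqref{record}.
\end{proof}

\subsection{Flatness at record times}

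\begin{lemma}\label{lem:record}
For each $\eta\in(0,1)$ there is $M_\eta$ with the following property. If the solution is admissible up to $t_*<T$, and
\[
g(t_*,0)=\sM(t_*)=:M\ge M_\eta,\qquad t_*\ge\eta M^{-1/2},
\]
then $t_*$ is $\eta$-flat.
\end{lemma}

\begin{proof}
Consider a sequence of such solutions and times with $M\to\infty$; we omit the index. It suffices to show that $t_*$ is $\eta$-flat for large indices along a subsequence.

We pass to a frame that follows the strain at the wall. For $t_*-\eta M^{-1/2}\le t\le t_*$ put
\[
\lambda(t)=\exp\int_{t_*}^ta_0,\qquad s=M^{1/2}\int_{t_*}^t\lambda^{-2},\qquad z=\lambda M^{-1/4}\xi,\qquad\omega=\lambda M^{3/4}Z(s,\xi).
\]
Since $a_0\ge-\sigma/2$, we have $\lambda\le2$. So $Z$ is defined for $-\eta/4\le s\le0$ and $0\le\xi\le M^{1/4}/2$. It solves
\[
Z_s-Z_{\xi\xi}+\beta Z_\xi-\gamma Z=0,\qquad\beta=\lambda^2M^{-1/2}(\bar a-a_0)\,\xi,\quad\gamma=\lambda^2M^{-1/2}(a-a_0).
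\]
By \eqref{basic}, $|a-a_0|$ and $|\bar a-a_0|$ are at most $\sigma z+Mz^2/2$. Hence $|\beta|+|\gamma|\le C(1+\xi^3)$. Moreover
\[
\beta-\gamma\xi=\lambda^2M^{-1/2}\xi\,b\ge-CM^{-1/2}\xi.
\]
The boundary value $h(s)=Z(s,0)=SM^{-3/4}/\lambda$ satisfies $h(0)\to0$ and
\[
|h'(s)|=S\lambda|a_0|M^{-5/4}\le2SM^{-1/4}.
\]
So $h\to0$ in $C^1$. Finally, $-\sigma h/S\le Z\le h+\xi$ and $Z_\xi(0,0)=1$.

We apply the local $W^{2,1}_p$ estimates to $Z-h$, with $p$ large. Along a subsequence, $Z$ and $Z_\xi$ converge locally uniformly on $(-\eta/4,0]\times[0,\infty)$, and $\beta,\gamma$ converge locally weakly-$*$. In the limit, $D=\xi-Z$ is a nonnegative $W^{2,1}_{p,\rm loc}$ function with
\[
D_s-D_{\xi\xi}+\beta D_\xi-\gamma D=\beta-\gamma\xi\ge0,\qquad D(s,0)=0,\qquad D_\xi(0,0)=0.
\]
The strong maximum principle and the Hopf lemma force $D(0,\cdot)\equiv0$.

Before the limit, $Z_\xi(0,\xi)=g(t_*,M^{-1/4}\xi)/M$. So for large indices $g(t_*,z)\ge(1-\eta)M$ when $z\le\eta^{-1/2}M^{-1/4}$, which gives \eqref{flat} for these $z$. For larger $z$, the right side of \eqref{flat} is at most $S-\eta^{1/2}M^{3/4}\le-\sigma$.
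\end{proof}

\subsection{Spreading of the flat region}\label{sec:spread}

Until the end of Subsection \ref{sec:growth} we work in the following setting. The number $\eps>0$ is small, the time $t_*$ is $\eta$-flat,
\[
M=\sM(t_*),\qquad\tau=\eps M^{-1/2},
\]
and the solution is admissible up to $t_*+2\tau$. We write $o(1)$ for quantities tending to zero as $\eta\to0$ with the other parameters fixed, uniformly over all such solutions. Recall that $M\ge1/\eta$.

As long as $\sM\le2M$, Lemma \ref{lem:upper} applies with $A=2M$. A continuity argument shows that, for small $\eps$ and $\eta$, we have $t_*+2\tau<T$ and
\begin{equation}\label{crude}
\sM(t)\le M+CM^{3/2}(t-t_*)+o(1)M\le(1+C\eps+o(1))M\le2M
\end{equation}
on $[t_*,t_*+2\tau]$.

\begin{lemma}\label{lem:spread}
If $\eps$ is small and $\eta$ is small depending on $\eps$, then for $t_*+20\eta M^{-1/2}\le t\le t_*+2\tau$,
\begin{equation}\label{spread}
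\omega(t,z)\ge S+(1-o(1))Mz-16Mz^3\qquad\text{on }[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Fix $S'\in(0,S)$ and let $B=S'+m(t)z-K(t)z^3$, where
\[
K=\max\Big\{\eta M^{3/2}-\frac{M^2}{20}(t-t_*),\,16M\Big\},\qquad\dot m=-6K-C_1M,\qquad m(t_*)=(1-\eta)M.
\]
The constant $C_1$ is chosen below. Since $\int_{t_*}^{t_*+2\tau}K\le10\eta^2M+32\eps M^{1/2}$, we have $m=(1-o(1))M\le M$. Put $\ell=(m/K)^{1/2}\le\frac14$. Then $m\ell\ge m\ell^2=m^2/K\to\infty$ as $\eta\to0$. We claim that $\omega>B$ on $[t_*,t_*+2\tau]\times[0,1]$. Letting $S'\uparrow S$ then proves the lemma.

The claim holds at $t_*$ by \eqref{flat}. Suppose that it first fails at $(t,z)$, and put $r=z/\ell$. Clearly $z>0$. From $B(t,z)\ge-\sigma$ we get
\begin{equation}\label{contact}
mz(r^2-1)=m\ell\,r(r^2-1)\le2\sigma.
\end{equation}
Thus $r\le1+o(1)$ and $z<1$. Hence $\cL B(t,z)\ge0$, where time derivatives are taken from the left.

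At time $t$ we have $\omega(y)\ge(my-Ky^3)_+-\sigma$ for all $y$. We insert this in \eqref{green}. For $r\le1$,
\[
\int_0^\ell\min(y,z)(my-Ky^3)\,dy=m\ell^3\Big(\frac r4-\frac{r^3}6+\frac{r^5}{20}\Big).
\]
For $r\ge1$ the integral equals $\int_0^\ell y(my-Ky^3)\,dy=\frac2{15}m\ell^3$. In both cases it is at least $m\ell^3(\frac r4-\frac{r^3}6)$. Using $\ell\le\frac14$, we find
\begin{equation}\label{strain}
\bar a\ge m\ell^2\Big(\frac14-\frac{r^2}6-\frac{2\ell}{15}\Big)-\frac\sigma2,\qquad\text{hence}\qquad2K\bar a\ge m^2\Big(\frac1{10}+\frac{1-r^2}3\Big)-\sigma K.
\end{equation}
This computation is valid at every point of $(0,1]$. Letting the point tend to $0$ gives $a_0(t)>0$, and so $a(t,z)\ge-CMz$ by \eqref{basic}.

By \eqref{L},
\[
\cL B=-S'a+(\dot m+6K)z-(\dot K+2K\bar a)z^3+b\,mz(1-r^2).
\]
We have $-S'a\le CMz$ and $\sigma Kz^3=\sigma mr^2z\le CMz$. Using \eqref{basic}, together with \eqref{contact} when $r\ge1$, we also have
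\[
b\,mz(1-r^2)\le CMz+\tfrac13\sM(t)\,m\,(1-r^2)_+z^3.
\]
The last term cancels the term $\frac13(1-r^2)$ of \eqref{strain}, up to $(C\eps+o(1))M^2z^3$, by \eqref{crude}. Since $-\dot K\le M^2/20$, we arrive at
\[
\cL B\le(C-C_1)Mz+\Big(\frac1{20}-\frac1{10}+C\eps+o(1)\Big)M^2z^3,
\]
with $C$ independent of $C_1$. This is negative if $C_1>C$ and $\eps,\eta$ are small, a contradiction.
\end{proof}

\subsection{Identification of the profile}

We begin with a Liouville theorem for the inviscid equation.

\begin{lemma}\label{lem:liouville}
Let $a$ be a Lipschitz function on $(-\infty,0]\times[0,1]$ with $\int_0^1a\,dz=0$. Put $w=\int_0^za$ and $\omega=-a_z$. Suppose that, almost everywhere,
\[
a_t+wa_z=a^2-2\int_0^1a^2\,dz,\qquad(z-16z^3)_+\le\omega\le z.
\]
Then $a(0,z)=\pi^{-2}\cos\pi z$.
\end{lemma}

\begin{proof}
By continuity of $a$, the bounds on $\omega$ hold for every $t$, at every point where $a(t,\cdot)$ is differentiable. They give $\Delta:=a_0-a_1\ge1/64$ and, by \eqref{green}, $w\ge z(1-z)/C$. Let $X(t,\zeta)$ be the flow of $w$ with $X(0,\zeta)=\zeta$. It is $C^1$ in $\zeta$, and $X_\zeta=\exp\int_0^ta(s,X)\,ds$. For $\zeta\in(0,1)$ we have $X\to0$ as $t\to-\infty$.

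The function $Y(t,\zeta)=a(t,X(t,\zeta))$ solves $Y_t=Y^2-2\int a^2$ for almost every $\zeta$, hence for all $\zeta\in[0,1]$. Therefore
\begin{equation}\label{diff}
Y(t,\zeta)-Y(t,\zeta')=\big(Y(0,\zeta)-Y(0,\zeta')\big)\exp\int_0^t\big(Y(s,\zeta)+Y(s,\zeta')\big)\,ds.
\end{equation}
Let $\zeta\in(0,1)$ be a point where $a(0,\cdot)$ is differentiable. Letting $\zeta'\to\zeta$ shows that $a(t,\cdot)$ is differentiable at $X(t,\zeta)$, with
\[
\omega(t,X)=\omega(0,\zeta)\exp\int_0^tY\,ds.
\]
When $X$ is close to $0$, we have $\omega>0$ and $a_1<a<a_0$ at $X$. So these inequalities hold along the whole characteristic. Applying \eqref{diff} to the pairs formed from $0$, $\zeta$ and $1$, we see that
\[
\frac{\omega^2\,\Delta}{(a_0-a)(a-a_1)}
\]
is constant along the characteristic. As $t\to-\infty$ it tends to $2$, because $\omega=z+O(z^3)$ and $a_0-a=z^2/2+O(z^4)$ uniformly in $t$.

Thus $a(0,\cdot)$ is strictly decreasing and $\Delta\omega^2=2(a_0-a)(a-a_1)$ almost everywhere. Write $a(0,z)=\frac12(a_0+a_1)+\frac12\Delta\cos\vartheta(z)$, where $\vartheta$ increases from $0$ to $\pi$ and is locally Lipschitz in $(0,1)$. The identity becomes $(\vartheta')^2=2/\Delta$. Hence $\vartheta=\pi z$ and $\Delta=2/\pi^2$. The zero mean gives $a_0+a_1=0$.
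\end{proof}

We return to the setting of Subsection \ref{sec:spread}, and put
\[
t_1=t_*+(20\eta+M^{-1/4})M^{-1/2}=t_*+o(1)\tau.
\]

\begin{lemma}\label{lem:profile}
Let $\delta>0$. If $\eps$ is small depending on $\delta$, and $\eta$ is small depending on $\delta$ and $\eps$, then
\begin{equation}\label{profile}
\big\|M^{-1}w(t)-\pi^{-3}\sin\pi z\big\|_{C^2([0,1])}\le\delta\qquad\text{for }t_1\le t\le t_*+2\tau.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise \eqref{profile} fails at times $\bar t_n$ for a sequence of solutions with $\eps_n\to0$. We may take $\eta_n\to0$ so fast that the terms $o(1)$ in \eqref{crude} and \eqref{spread} tend to zero. Define
\[
\hat a_n(s,z)=M_n^{-1}a(\bar t_n+s/M_n,z),\qquad-M_n^{1/4}\le s\le0.
\]
These functions solve \eqref{eq:a} with viscosity $1/M_n$ and with $S_0+S_1$ replaced by $(S_0+S_1)/M_n^2$. By \eqref{basic} they are bounded in $W^{1,\infty}(0,1)$, and $\partial_s\hat a_n$ is bounded in $W^{-1,\infty}(0,1)$, uniformly in $s$. A subsequence therefore converges locally uniformly to a solution of the inviscid equation on $(-\infty,0]\times[0,1]$. The limit is Lipschitz in $z$, and then in $s$ by the equation. By \eqref{basic}, \eqref{crude} and \eqref{spread}, it satisfies the assumptions of Lemma \ref{lem:liouville}. Hence $\hat a_n(0,\cdot)\to\pi^{-2}\cos\pi z$ uniformly.

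It remains to prove the uniform convergence of $\hat\omega_n=-\partial_z\hat a_n(0,\cdot)$. Since $\hat\omega_n'\le2$, for any small $h>0$ we have
\[
\frac1h\int_z^{z+h}\hat\omega_n-h\le\hat\omega_n(z)\quad(z\le1-h),\qquad\hat\omega_n(z)\le\frac1h\int_{z-h}^z\hat\omega_n+h\quad(z\ge h).
\]
The integrals converge uniformly in $z$. In the remaining ranges we use $-\sigma/M_n\le\hat\omega_n\le S/M_n+2z$ and the vanishing of $\sin\pi z$ at both walls. Thus $\hat\omega_n\to\pi^{-1}\sin\pi z$ uniformly, a contradiction.
\end{proof}

\subsection{The growth rate}\label{sec:growth}

Set $\Gamma=kS\pi^{-3}$.

\begin{lemma}\label{lem:growth}
Let $0<\delta\le1/100$. If $\eps$ is small depending on $\delta$, and $\eta$ is small depending on $\delta$ and $\eps$, then
\begin{equation}\label{growth}
\Big|\frac{\sM(t)}M-1-\Gamma M^{1/2}(t-t_*)\Big|\le C\delta\eps\qquad\text{for }t_*\le t\le t_*+2\tau.
\end{equation}
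\end{lemma}

\begin{proof}
For $t\le t_1$ this follows from \eqref{crude}, which gives $\sM(t_1)=(1+o(1))M$. For $t\ge t_1$, Lemma \ref{lem:profile} gives
\[
\bar a\le A_+:=(\pi^{-2}+\delta)M\ \text{ on }[0,1],\qquad\bar a\ge A_-:=(\pi^{-2}-2\delta)M\ \text{ on }[0,\sqrt\delta\,].
\]
By Lemma \ref{lem:upper},
\begin{equation}\label{up}
\sM(t)\le M+kSA_+^{3/2}(t-t_*)+o(1)M.
\end{equation}

For the lower bound we use $B=m(t)z-Kz^3+S\theta_{A_-}$ on $[t_1,t_*+2\tau]\times[0,\sqrt\delta\,]$. Here $K=3M/\delta$, the value $m(t_1)=(1-o(1))M$ is the coefficient of $z$ in \eqref{spread}, and
\[
\dot m=kSA_-^{3/2}-C_1M,
\]
with $C_1$ depending on $\delta$. For small $\eps$ and $\eta$ we have $0\le m\le2M$. By \eqref{spread} and \eqref{theta}, $B\le\omega$ at $t=t_1$. At $z=0$ we have $B=\omega$, and at $z=\sqrt\delta$ we have $B\le S-M\sqrt\delta\le-\sigma$. Considering separately the two signs of $B$, we obtain from \eqref{basic}
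\[
bB\le C_\delta Mz+\tfrac43M^2z^3.
\]
Since $2K\bar a\ge2KA_-\ge\frac43M^2$, formula \eqref{LB} gives $\cL B\le(C_\delta-C_1)Mz\le0$ for $C_1$ large. Hence $\omega\ge B$, and
\begin{equation}\label{down}
\sM(t)\ge g(t,0)\ge m(t)\ge M+kSA_-^{3/2}(t-t_*)-o(1)M.
\end{equation}
As $kSA_\pm^{3/2}=(\Gamma+O(\delta))M^{3/2}$, the bounds \eqref{up} and \eqref{down} prove \eqref{growth}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix a small $\delta$. Choose $\eps\le\delta$ and $\eta\le\eps/2$ so that Lemmas \ref{lem:profile} and \ref{lem:growth} apply and $t_1\le t_*+\tau/4$. Let $\eta_0=\min(\eta,1/M_\eta)$, and put
\[
M_j=(1+\Gamma\eps)^j\,\sM(t_*),\qquad\tau_j=\eps M_j^{-1/2},\qquad T_0=t_*.
\]
Since $\sum_j\tau_j\le C\sM(t_*)^{-1/2}$, we can choose $C_*$ so that all times considered below are at most $t'$.

Suppose that $T_j$ is $\eta$-flat and $\sM(T_j)=M_j$. By \eqref{growth}, there is a first time $T_{j+1}$ at which $\sM=M_{j+1}$, and
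\[
T_{j+1}-T_j=(1+O(\delta))\,\tau_j.
\]
By \eqref{record}, $g(T_{j+1},0)=M_{j+1}$. Also $T_{j+1}\ge\tau_j/2\ge\eta M_{j+1}^{-1/2}$. So $T_{j+1}$ is $\eta$-flat by Lemma \ref{lem:record}, and the induction continues.

The times $T_j<T$ converge to a limit at most $t'$, and $M_j\to\infty$. Hence the limit is $T$. Summing the geometric series gives
\[
T-T_j=(1+O(\delta))\,\frac2\Gamma\,M_j^{-1/2}.
\]
The intervals $[T_j+\tau_j/4,\,T_j+2\tau_j]$ cover $[T_1,T)$. On each of them $T-t=(1+O(\delta))\,2\Gamma^{-1}M_j^{-1/2}$, and \eqref{profile} holds with $M=M_j$. Since $4\Gamma^{-2}\pi^{-3}=2\pi^4/S^2$, we obtain
\[
\limsup_{t\uparrow T}\Big\|(T-t)^2w(t)-\frac{2\pi^4}{S^2}\sin\pi z\Big\|_{C^2}\le C\delta.
\]
By Lemma \ref{lem:record}, the times $T_j$ are $\eta'$-flat for any given $\eta'$ once $j$ is large. We may therefore repeat the argument from such a time with any smaller $\delta$. This proves \eqref{asym}.
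\end{proof}

\begin{corollary}\label{cor:unbounded}
Let $S_0>0$ and $0<t_0<T\le\infty$. If $\omega$ is bounded from below but not from above on $[t_0,T)\times[0,1]$, then $T<\infty$ and \eqref{asym} holds.
\end{corollary}

\begin{proof}
Take $t_0$ as the origin of time. For $\sigma$ large, the solution is then admissible for all times, and $\sM$ is unbounded. By \eqref{record} and Lemma \ref{lem:record}, the first time at which $\sM$ reaches a sufficiently large value is $\eta_0$-flat. Proposition \ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
If $T<\infty$, then $\omega$ is unbounded near $T$, and it is bounded from below by Proposition \ref{prop:lower}. Apply Corollary \ref{cor:unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(ii)]
Let $\sigma_0=1+|S_0|+|S_1|$ and $\sigma=2\sigma_0$. For $N$ large, consider the open set of compatible data
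\[
\oin=S_0(1-z)-S_1z+\frac N\pi\sin\pi z+\phi(z),\qquad\phi(0)=\phi(1)=0,\quad\|\phi'\|_{L^\infty}<1.
\]
We have $|\sM(0)-N|\le\sigma_0$ and $\oin\ge S+(N-\sigma_0)z-2Nz^3$. So the time $0$ is $\eta_0$-flat for large $N$. Moreover $\oin\ge-S_1-\sigma_0(1-z)$, and $\oin$ is positive on $[0,\frac34]$ with negative derivative on $[\frac34,1]$.

If $S_1\le0$, then $\omega\ge0$ for all times by the maximum principle. If $S_1>0$, Sturm's theorem shows that $\omega(t)$ has exactly one zero $p(t)$, and $a(t,p)=\min a\le0$. Let $\mu(t)=-\min\omega(t)$, so that $\mu(0)=S_1\le\sigma_0$. On $[p,1]$ we have $a\le\mu$. At an interior minimum of $\omega$, \eqref{eq:om} therefore gives $-\omega_t\le\mu^2$. Hence $\mu\le\sigma_0/(1-\sigma_0t)\le\sigma$ for $t\le1/\sigma$.

In both cases the solution is admissible up to $1/\sigma$. For large $N$ this exceeds $C_*\sM(0)^{-1/2}$, and Proposition \ref{prop:main} applies.
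\end{proof}

\section{The fluid initially at rest}\label{sec:rest}

In this section $S=S_0>0$, $S_1=0$ and $\oin=0$.

\subsection{Log-concavity of the vorticity}

The next proof uses a two-point maximum principle, in the spirit of \cite{Kor}.

\begin{lemma}\label{lem:logconcave}
For $0<t<T$, the function $\omega(t,\cdot)$ is positive and log-concave on $[0,1)$.
\end{lemma}

\begin{proof}
The compatible data $S\sinh(n(1-z))/\sinh n$ are log-concave and tend to $0$ in $L^2$. Nonnegativity and log-concavity pass to the limit, and positivity then follows from the strong maximum principle. By continuous dependence, it suffices to prove the lemma for these data, on a compact time interval $[0,\bar t\,]$.

For such a solution, $\omega>0$ on $[0,1)$ and $g(t,1)<0$. The function $r=\omega_z/\omega$ satisfies
\[
r_t+(w-2r)r_z-r_{zz}=-(ar+\omega),\qquad(ar+\omega)_z=a\,r_z.
\]
For $t>0$, \eqref{eq:g} gives $r_z(t,0)=-a_0-r^2<0$. The odd extension of $\omega$ across $z=1$ solves the same equation with smooth data, so $\omega_{zz}$ is bounded near $z=1$ up to $t=0$. Therefore $r_z=(\omega\omega_{zz}-g^2)/\omega^2<0$ on $[0,\bar t\,]\times[z_1,1)$ for some $z_1<1$.

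Let $\Lambda>\sup|a|$ and $F(t,x,y)=r(t,y)-r(t,x)$ for $0\le x\le y\le z_1$. Suppose that $e^{-\Lambda t}F$ has a positive maximum, at $(t,x,y)$. Then $t>0$, and the signs of $r_z$ at $0$ and $z_1$ show that $0<x<y<z_1$. Hence $r_z(x)=r_z(y)=0$, $r_{zz}(y)\le0\le r_{zz}(x)$, and $r\ge r(x)$ on $[x,y]$. Integrating by parts,
\[
\Lambda F\le F_t\le-\int_x^ya\,r_z\,dz=-a(y)F-\int_x^y\omega\,\big(r-r(x)\big)\,dz\le F\sup|a|.
\]
This is a contradiction. So $r$ is nonincreasing on $[0,1)$.
\end{proof}

\subsection{An unbounded lower barrier}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
Let $S\ge10^3$. By Theorem \ref{thm:universal} it suffices to prove that $T<\infty$. Suppose that $T=\infty$, and take some positive time as the new origin. The function $U=\omega/(1-z)$ is smooth and, by the Hopf lemma, positive on $[0,1]$. It satisfies $U(t,0)=S$ and $U_z(t,1)=-\frac12\omega_{zz}(t,1)=0$. Define
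\[
\psi(t,z)=\gamma(t)+h(t)\big(1-(1-8z)_+^2\big)-z,\qquad\gamma=\min(t,S-1),\quad h=t-\gamma.
\]
We claim that $U>\psi$ for all $t\ge0$. Then $\omega(t,\frac12)\to\infty$, and Corollary \ref{cor:unbounded} gives $T<\infty$, which is the desired contradiction.

The claim holds at $t=0$. Suppose that it first fails at $(t,z)$. We have $z\ne0$ since $\psi(t,0)<S$, and $z\ne1$ since $(U-\psi)_z(t,1)=1>0$. So $B=(1-z)\psi$ satisfies $\cL B(t,z)\ge0$. Here time derivatives are taken from the left, and $\psi_{zz}$ is taken from the right if $z=\frac18$. Put
\[
\Pi=w+(1-z)a=\int_z^1(1-y)\,\omega\,dy\ge0.
\]
Then $w=(1-z)\int_0^zy\,\omega\,dy+z\Pi\ge0$, and
\begin{equation}\label{Lpsi}
\cL B=\big[(1-z)(\psi_t-\psi_{zz})+2\psi_z\big]+\big[(1-z)w\psi_z-\Pi\psi\big].
\end{equation}
Note that $\psi_t\le1$, and that $\psi=U>0$ at the contact point.

\smallskip
\emph{Case 1: $h=0$ or $z\ge\frac18$.} Here $\psi_z=-1$ and $\psi_{zz}=0$. So $\cL B\le1-2<0$, a contradiction.

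\smallskip
\emph{Case 2: $h>0$ and $z<\frac18$.} Now $\gamma=S-1\ge999$ and $\psi=\gamma+h(16z-64z^2)-z$. The first bracket in \eqref{Lpsi} is at most $160h$. Since $U\ge\psi\ge t-1$ on $[\frac18,1]$,
\[
\Pi\ge\tfrac13\big(\tfrac78\big)^3(t-1)\ge\frac t5.
\]
If $\psi_z\le0$, the second bracket is at most $-(\gamma-1)t/5$.

If $\psi_z>0$, then at the contact point $\omega_z/\omega=B_z/B\ge-8/7$. Lemma \ref{lem:logconcave} gives
\[
\omega(t,y)\le e^{1/7}\omega(t,z)\le\tfrac65\,t\qquad\text{for }0\le y\le z.
\]
Hence $w\le\frac35tz^2+z\Pi$. Using $\psi_z\le16h$ and $\psi-z\psi_z=\gamma+64hz^2$, we bound the second bracket by
\[
\tfrac{48}5\,t\,hz^2-\Pi\,(\gamma+64hz^2)\le-\frac{\gamma t}5.
\]
For either sign of $\psi_z$ we obtain $\cL B\le160h-998\,t/5<0$, because $h\le t$. This contradiction proves the claim and the theorem.
\end{proof}

\end{document}
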